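# A Direct Construction of the Casazza–Jarchow Example

Claude

*Autonomous unpublished manuscript*

## Introduction

This note is about the following question:

*If all duals of a Banach space $X$ are separable and have the metric compact approximation property, must $X$ have the bounded compact approximation property?*

P.G. Casazza and H. Jarchow [2, Theorem 1] showed that the answer is no, even when $X$ has the approximation property. Their proof combines four substantial theorems. We give a direct proof which invokes none of them. Apart from textbook functional analysis, it needs only a subspace of $\ell_p$ without the approximation property.

The example is assembled from spaces of sequences of finite square variation. Taking the bidual of such a space just appends one more entry to each sequence. A single formula then gives the approximating operators for all the duals at once.

## Approximation Properties

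Scalars may be real or complex. A Banach space has *AP* [resp. *CAP*] if its identity can be approximated, uniformly on compact sets, by finite rank [resp. compact] operators. If the operators can be taken of norm at most $\lambda$, the space has $\lambda$-*BAP* [resp. $\lambda$-*BCAP*]. In that case approximation on finite sets is enough. *BCAP* means $\lambda$-BCAP for some $\lambda$, and *MCAP* means $1$-BCAP. An operator is *approximable* if it is a norm limit of finite rank operators.

The proof in [2] starts from G.A. Willis's [15] reflexive space with CAP but without AP. The theorem of R.C. James [10] and J. Lindenstrauss [12] represents this space as $Z^{**}/Z$, where $Z^{**}$ has a basis. The renorming theorem of T. Figiel and W.B. Johnson [6] makes $Z^{**}$ fail $n$-BAP. A theorem of Grothendieck type, due to C. Cho and W.B. Johnson [3], then recovers MCAP in the duals. An $\ell_2$-sum completes the construction.

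We keep the outer frame of [2]: a reflexive space, a James type space over it, and an $\ell_2$-sum. Within it, Willis's space is replaced by a weighted subspace of $L_p$, which can be handled in a few lines. The norm of the James type space is written down in advance, so no renorming theorem is needed. Its duals have MCAP by a direct norm estimate, so the theorem of Grothendieck type disappears as well.

The one result we quote is the following form of P. Enflo's counterexample; see A.M. Davie [4] and [13, Theorem 2.d.6].

**Theorem A.** *For $2<p<\infty$, the space $\ell_p$ has a closed subspace which fails AP.*

## A Subspace of $L_p$

The idea of averaging translations along a scale of norms is due to Willis [15]. His reflexive example is a quotient of a subspace of $L_p$, built from gauges of compact convex sets. We use scalar weights instead, so that our operators act coordinatewise on an ambient $L_p$-space.

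**Proposition 1.** *There is a separable reflexive space $Y$ which has MCAP and fails AP.*

*Proof.* Let $E\subset\ell_p$ be as in Theorem A. There are a compact set $C\subset E$ and $\gamma>0$ such that $\sup_{a\in C}\|Ua-a\|\ge\gamma$ for every finite rank operator $U$ on $E$. The tails of the members of $C$ are uniformly small, so there are weights $1\le w_n\to\infty$ with
$$\lim_{N\to\infty}\ \sup_{a\in C}\sum_{n>N}w_n|a_n|^p=0 .$$
(Choose $N_1<N_2<\dots$ with $\sum_{n>N_j}|a_n|^p\le4^{-j}$ on $C$. Put $w_n=2^j$ for $N_j<n\le N_{j+1}$, and $w_n=1$ for $n\le N_1$.)

Let $H$ be the space of measurable functions $f=(f_n):[0,1]\to\ell_p$ such that
$$\|f\|^p=\sum_n\int_0^1|f_n(t)|^p\,w_n^{\,t}\,dt<\infty ,$$
and put
$$Y=\{f\in H:\ f(t)\in E\ \text{ almost everywhere}\}.$$
The space $H$ is a separable $L_p$-space, contractively contained in $L_p([0,1];\ell_p)$. So $Y$ is closed in $H$, and it is separable and reflexive.

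*$Y$ has MCAP.* Extend functions by zero beyond $1$. For $0<h\le1$ put
$$A_hf(t)=\frac1h\int_0^hf(t+s)\,ds .$$
On the $n$-th coordinate space $L_p(w_n^{\,t}dt)$, the operator $A_h$ is compact, since it has a bounded kernel, and it tends strongly to the identity as $h\to0$. Translation by $s$ has norm at most $w_n^{-s/p}$ on that space, so $A_h$ has norm at most
$$\frac1h\int_0^hw_n^{-s/p}\,ds$$
there. This number is at most $1$, and it tends to $0$ as $n\to\infty$. Hence the $A_h$ are compact contractions on $H$ which tend strongly to the identity. They leave $Y$ invariant, because averages of $E$-valued functions lie in $E$.

*$Y$ fails AP.* For $a\in C$ let $ca\in Y$ be the constant function with value $a$. Let $c_N:E\to H$ be the finite rank operator which sends $a$ to the constant function $(a_1,\dots,a_N,0,\dots)$. By the choice of the weights, $c_N\to c$ uniformly on $C$. In particular $c(C)$ is compact.

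If $Y$ had AP, some finite rank operator $U$ on $Y$ would satisfy $\|Uca-ca\|\le\gamma/2$ for all $a\in C$. By Hahn–Banach, extend $U$ to a finite rank operator $H\to Y$. The mean $Mf=\int_0^1f(t)\,dt$ is a contraction $Y\to E$ with $Mca=a$. So $MUc_N$ is a finite rank operator on $E$, and $\sup_{a\in C}\|MUc_Na-a\|<\gamma$ for large $N$. This is a contradiction. QED

## The Spaces $J_k$ and $V_k$

Fix this space $Y$, and finite dimensional subspaces $Y_1\subset Y_2\subset\dots$ whose union is dense in $Y$.

A *list* is a family $z=(z_i)$ of vectors in $Y$ indexed by a linearly ordered set. Its *square variation*, in the sense of James [9], is
$$v(z)=\sup_{i_0<\dots<i_r}\Big(\sum_{j=1}^r\|z_{i_j}-z_{i_{j-1}}\|^2\Big)^{1/2}.$$
The function $v$ satisfies the triangle inequality and is lower semicontinuous under entrywise weak convergence. It does not increase when entries are deleted, when an entry is repeated in place, or when one contraction is applied to all entries. If $z$ is cut into $m$ consecutive pieces $z^1,\dots,z^m$, then
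$$v(z)^2\le\sum_{j=1}^mv(z^j)^2+4m\,\sup_i\|z_i\|^2,\tag{1}$$
because a chain $i_0<\dots<i_r$ changes pieces fewer than $m$ times.

Fix $0<\varepsilon\le1$. For $k\ge0$ let $V_k$ consist of all lists
$$x=(x_1,x_2,\dots;\ y_0,\dots,y_k),\qquad x_n\in Y_n,\quad y_j\in Y,$$
ordered as written, for which
$$\|x\|=\varepsilon\,v(x)+\|y_k\|<\infty .$$
Every entry of $x$ has norm at most $\|x\|/\varepsilon$. Together with the lower semicontinuity of $v$, this shows that $V_k$ is a Banach space.

For $x\in V_k$ we have $v(x_n,x_{n+1},\dots)\to0$; otherwise we could join successive chains and obtain $v(x)=\infty$. In particular $x_\infty=\lim_nx_n$ exists. Moreover, if $u_n\in Y_n$, $u_n\to x_\infty$, and $y_j^n\to y_j$ for each $j$, then
$$(x_1,\dots,x_n,u_n,u_n,\dots;\ y_0^n,\dots,y_k^n)\longrightarrow x\quad\text{in }V_k.\tag{2}$$
Indeed, the entries of the difference tend to $0$ uniformly. The difference can be cut into $k+3$ pieces, all constant except one whose variation is $v(x_{n+1},x_{n+2},\dots)$. So (1) applies. It follows from (2) that $V_k$ is separable.

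Now consider the closed subspace
$$J_k=\{x\in V_k:\ y_0=x_\infty\}.$$
Inserting $x_\infty$ in front of $y_0$ does not change $v(x)$, since a chain through $x_\infty$ is a limit of chains through $x_n$. This insertion gives an isometric identification
$$V_k=J_{k+1}.\tag{3}$$

Up to an equivalent norm, $J_0$ is a space from S.F. Bellenot's [1] version of the James–Lindenstrauss construction; see also [7]. For scalar sequences, the device of continuing past all finite indices is familiar from G.A. Edgar's long James space [5]. The block argument in the next proof is that of James [9].

**Proposition 2.** *$J_k^{**}=V_k$ isometrically, and the canonical embedding of $J_k$ is the inclusion.*

*Proof.* For each position $i$ in the list, let $e_i:J_k\to Y$ select the entry in that position. As $Y$ is reflexive, every $\Phi\in J_k^{**}$ determines a list $\Lambda\Phi=(e_i^{**}\Phi)_i$, and $\Lambda x=x$ for $x\in J_k$. By Goldstine's theorem and lower semicontinuity, $\Lambda\Phi\in V_k$ and $\|\Lambda\Phi\|\le\|\Phi\|$.

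Conversely, given $x\in V_k$, choose $u_n\in Y_n$ with $u_n\to y_0$. The lists
$$(x_1,\dots,x_n,u_n,u_n,\dots;\ u_n,y_1,\dots,y_k)$$
belong to $J_k$ and converge entrywise to $x$. Their variation is at most $v(x)+2\|u_n-y_0\|$. So any weak\* cluster point $\Phi$ of them satisfies $\Lambda\Phi=x$ and $\|\Phi\|\le\|x\|$.

It remains to show that $\Lambda$ is injective. Consider
$$Q_n:J_k\to G_n=Y_1\times\dots\times Y_n\times Y^{k+1},\qquad Q_nx=(x_1,\dots,x_n;\ y_0,\dots,y_k).$$
This map is onto, because every vector of $Y$ is the limit of a sequence $u_m\in Y_m$ with $\sum\|u_{m+1}-u_m\|<\infty$. (Take a rapidly convergent sequence in $\bigcup_m Y_m$ which starts at $0$, and repeat terms.) So if $\Lambda\Phi=0$, then $\Phi$ annihilates $Q_n^*(G_n^*)=(\ker Q_n)^\perp$. Hence
$$|\Phi(\varphi)|\le\|\Phi\|\,\big\|\varphi|_{\ker Q_n}\big\|\qquad(\varphi\in J_k^*,\ n\ge1).$$

We claim that the decreasing numbers $\|\varphi|_{\ker Q_n}\|$ tend to $0$. If not, we may scale $\varphi$ so that they all exceed $1$. By (2) with $u_n=0$ and $y_j^n=0$, the lists with finitely many nonzero entries are dense in each $\ker Q_n$. So there are such lists $z^1,z^2,\dots$ in the unit ball, with successive supports, final entries $0$, and $\varphi(z^j)>1$. By (1),
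$$m<\varphi(z^1+\dots+z^m)\le\|\varphi\|\sqrt{5m}$$
for all $m$, which is impossible. Thus $\Phi=0$. QED

By (3) and Proposition 2, the successive duals of $J_0$ are
$$J_0^*,\ J_0^{**},\ J_1^*,\ J_1^{**},\ J_2^*,\ J_2^{**},\ \dots$$
So the next statement covers all of them.

**Proposition 3.** *For every $k\ge0$, the spaces $J_k^*$ and $J_k^{**}$ are separable and have MCAP.*

*Proof.* Since $J_k^{**}=V_k$ is separable, so is $J_k^*$. By Proposition 1 there are compact contractions $T_n$ on $Y$ with $\|T_ny-y\|\le\|y\|/n$ for $y\in Y_n$. They tend strongly to the identity. Define $R_n$ on $V_k$ by
$$R_nx=(x_1,\dots,x_n,x_n,x_n,\dots;\ T_ny_0,\dots,T_ny_k).$$
These operators are compact, and $R_nx\to x$ by (2).

To estimate their norms, write $R_nx$ as the sum of the two lists
$$(T_nx_1,\dots,T_nx_n,T_nx_n,\dots;\ T_ny_0,\dots,T_ny_k)\quad\text{and}\quad(d_1,\dots,d_n,d_n,\dots;\ 0,\dots,0),$$
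where $d_i=x_i-T_nx_i$. The first has variation at most $v(x)$. The second consists of $n+1$ constant pieces, and $\|d_i\|\le\|x\|/(\varepsilon n)$. By (1) and $\|T_ny_k\|\le\|y_k\|$,
$$\|R_n\|\le\rho_n:=1+\frac{2\sqrt{n+1}}{n}.$$
As $\rho_n\to1$, the operators $R_n/\rho_n$ show that $J_k^{**}$ has MCAP.

Next, $R_n=B_nQ_n^{**}$ for a compact operator $B_n$ from the reflexive space $G_n$ into $J_k^{**}$. So $R_n$ is the adjoint of the compact operator $S_n=Q_n^*B_n^*|_{J_k^*}$ on $J_k^*$. Since $R_n\to I$ strongly, the contractions $S_n/\rho_n$ tend to $I$ in the weak operator topology. By Mazur's theorem, $I$ lies in the strong closure of their convex hull. Hence $J_k^*$ has MCAP. QED

The operators $R_n$ do not preserve the condition $y_0=x_\infty$. For small $\varepsilon$, the space $J_0$ in fact has no approximating operators of moderate norm. The use of such a parameter goes back to Figiel and Johnson [6], but here two test vectors suffice for each $y$.

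**Proposition 4.** *$J_0$ has AP. There is a $\delta>0$, depending only on $Y$, such that $\lambda\ge\delta/(2\varepsilon)$ whenever $J_0$ has $\lambda$-BCAP.*

*Proof.* The finite rank operators $P_nx=(x_1,\dots,x_n,x_n,\dots;\ x_n)$ on $J_0$ tend strongly to the identity by (2), hence uniformly on compact sets. So $J_0$ has AP, and every compact operator $S$ on $J_0$ is approximable, being the norm limit of the $P_nS$.

As $Y$ fails AP, there are a compact subset $K$ of its unit ball and a $\delta>0$ such that
$$\sup_{y\in K}\|Uy-y\|\ge\delta\quad\text{for every approximable }U:Y\to Y.\tag{4}$$
Suppose that $J_0$ has $\lambda$-BCAP, and let $\eta>0$. Choose $n$ and a finite subset $F$ of the unit ball of $Y_n$ such that every point of $K$ is within $\eta$ of $F$. Put
$$\hat y=(0,0,\dots;\ y)\in V_0\quad(y\in Y),\qquad\tilde y=(0,\dots,0,y,y,\dots;\ y)\in J_0\quad(y\in F),$$
where the first $y$ in $\tilde y$ occupies position $n$. Then $\|\hat y\|\le2\|y\|$, while $\|\hat y-\tilde y\|\le2\varepsilon$ for $y\in F$.

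Choose a compact operator $S$ on $J_0$ with $\|S\|\le\lambda$ and $\|S\tilde y-\tilde y\|\le\eta$ for $y\in F$. Let $q:V_0\to Y$ be the contraction which selects the last entry. By Proposition 2, the formula $Uy=qS^{**}\hat y$ defines an approximable operator on $Y$ with $\|U\|\le2\lambda$. For $y\in F$ we have $q\tilde y=y$, and so
$$\|Uy-y\|\le\|S^{**}(\hat y-\tilde y)\|+\|S\tilde y-\tilde y\|\le2\lambda\varepsilon+\eta .$$
Now (4) gives $\delta\le2\lambda\varepsilon+\eta+(2\lambda+1)\eta$. Let $\eta\to0$. QED

The theorem of Casazza and Jarchow follows.

**Theorem 1.** *There exists a Banach space $X$ with AP and without BCAP such that each of the duals $X^*,X^{**},X^{***},\dots$ is separable and has MCAP.*

*Proof.* Let $X_m$ be the space $J_0$ for $\varepsilon=1/m$, and put
$$X=\Big(\bigoplus_{m=1}^\infty X_m\Big)_{\ell_2}.$$
Separability, AP and MCAP all pass to countable $\ell_2$-sums: truncate to finitely many summands and approximate in each of them. So $X$ has AP by Proposition 4. The $r$-th dual of $X$ is isometrically the $\ell_2$-sum of the $r$-th duals of the $X_m$. By Proposition 3 it is separable and has MCAP, for every $r\ge1$.

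If $X$ had $\lambda$-BCAP, so would each of the $1$-complemented subspaces $X_m$. Proposition 4 would then give $\lambda\ge m\delta/2$ for all $m$, which is absurd. QED

## Loose Ends

Some input like Theorem A cannot be avoided, because the dual of any space $X$ as in Theorem 1 fails AP. Otherwise $X^*$, being a separable dual, would have $1$-BAP by A. Grothendieck's theorem [8], and then so would $X$. Thus Theorem 1 contains Enflo's theorem, as well as the separation of AP from BAP in [6] and of CAP from AP in [15]. The argument above derives the last two from Theorem A along the way.

The proof of Proposition 1 uses only that $1<p<\infty$ and that $\ell_p$ has a subspace without AP. With A. Szankowski's [14] subspaces for $p<2$, it shows that $L_p[0,1]$ has a subspace with MCAP but without AP whenever $1<p<\infty$ and $p\ne2$. The spaces in [11] and [15] are further sources of background on James type spaces and on CAP, respectively.

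The construction does not decide the following questions.

(a) Can a space as in Proposition 1 be found inside $\ell_p$?

(b) Can $X$ fail even CAP while all of its duals are separable and have MCAP?
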